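\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\N}{\mathcal{N}}
\title[A Hilbert theorem]{A Hilbert theorem for hyperbolic $n$-space\\
with controlled principal frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53A35, 35B50}
\begin{document}
\begin{abstract}
Moore conjectured that hyperbolic $n$-space has no isometric immersion
into $\R^{2n-1}$. We prove this, in every dimension, for immersions whose
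principal frame turns at a bounded rate with respect to the sum of the
first and third fundamental forms. A uniformly local $L^p$ bound on the
rate is enough, and no bound on the second fundamental form is assumed.
The proof rests on a maximum principle for orthogonal nets with singular
points.
\end{abstract}
\maketitle

\section*{Introduction}
By a theorem of Hilbert \cite{H}, the hyperbolic plane cannot be
isometrically immersed in $\R^3$. Cartan \cite{C} showed that $2n-1$ is
the least dimension of a Euclidean space containing pieces of hyperbolic
$n$-space $H^n$, and Moore \cite{M} conjectured that the whole of $H^n$
has no isometric immersion into $\R^{2n-1}$. After work of Xavier
\cite{X} and Pedit \cite{P}, Nikolayevsky \cite{N} proved the
corresponding statement for complete hyperbolic manifolds which are not
simply connected. For $H^n$ itself, Dajczer, Onti and Vlachos \cite{DOV}
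proved that the second fundamental form of an immersion would have to
grow exponentially. Recently, Guimar\~aes \cite{G} immersed $H^n$
isometrically in $\R^{2n}$, so that $2n-1$ is the only dimension still in
question.

Exponential growth of the second fundamental form is in fact the usual
behaviour of the known incomplete examples: it occurs along the cusp of
the pseudosphere. In this paper we allow the principal curvatures to be
arbitrarily large, and control the principal directions instead.

Let $Q^{2n-1}$ be a space form of curvature $c>-1$, and set $\kappa=1+c$.
For a smooth isometric immersion $f\colon H^n\to Q^{2n-1}$ $(n\ge 2)$,
there is an orthonormal frame $e_1,\dots,e_n$, called the {\it principal
frame}, which diagonalizes the second fundamental form $\alpha$. Besides
the hyperbolic metric $ds^2$, we consider the metric
\[
   d\sigma^2=ds^2+\kappa^{-1}\mathit{III},\qquad
   \mathit{III}(X,Y)=\sum_k\langle\alpha(X,e_k),\alpha(Y,e_k)\rangle .
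\]
For $c=0$, it is the metric induced by the pair consisting of $f$ and its
Gauss map. The rate at which the principal frame turns, measured by
$d\sigma^2$, is
\[
   B=\left(\sum_{i=1}^n
     \frac{|\nabla_{e_i}e_i|^2}{1+\kappa^{-1}|\alpha(e_i,e_i)|^2}
     \right)^{1/2}.
\]
We say that the principal frame is {\it controlled\/} if, for some
$p>3n$, the integrals of $B^p$ over the unit balls of $d\sigma^2$ (with
respect to the volume of $d\sigma^2$) are uniformly bounded. This holds,
for instance, when $B$ is bounded.

\begin{theorem*}
 For $n\ge2$ and $c>-1$, there is no smooth isometric immersion
 $f\colon H^n\to Q^{2n-1}$ with controlled principal frame.
\end{theorem*}

This falls short of Moore's conjecture: immersions whose principal frame
is not controlled are not excluded here when $n\ge3$.

As in \cite{N} and \cite{DOV}, the final contradiction is between the
exponential growth of $H^n$ and the polynomial growth of $d\sigma^2$,
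which is flat. In those papers the two metrics are compared by means of
a deck group or of a bound on $\alpha$, and neither is available to us.
We pass instead to limits of the principal coordinates under
translations. The limits are orthogonal nets whose rank may drop to any
value between $1$ and $n$. The main point is that they keep a convex hull
property at all their singular points (Section~\ref{sec:nets}):

\begin{proposition*}
 The image of a controlled net $F\colon\R^n\to H^n$ lies in the convex
 hull of its ideal limit set.
\end{proposition*}

In Section~\ref{sec:limit} we deduce that every controlled net collapses
to a geodesic, which implies the theorem. Examples and a local version
are given in Section~\ref{sec:example}.

\section{Principal coordinates}\label{sec:local}
In this section we recall the coordinates of Cartan and Moore (see
\cite{M} and \cite[Chapter~5]{DT}). We regard $H^n$ as the upper sheet of
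$\langle x,x\rangle=-1$ in Minkowski space $L^{n+1}$, write $d$ for its
distance, and denote by $E_1,\dots,E_n$ the standard basis of $\R^n$.

Let $f\colon H^n\to Q^{2n-1}$ be a smooth isometric immersion. Cartan's
theorem \cite{C} states that each tangent space has an orthonormal basis
$e_1,\dots,e_n$ with $\alpha(e_i,e_j)=0$ for $i\ne j$. Set
$\eta_i=\alpha(e_i,e_i)$. The Gauss equation reads
$\langle\eta_i,\eta_j\rangle=-\kappa$ for $i\ne j$. Hence the vectors
$\zeta_i=(\eta_i,\sqrt\kappa)$ form an orthogonal basis of the direct sum
of the normal space and $\R$. In particular the $\eta_i$ are distinct, so
the $e_i$ are unique up to order and sign. Since $H^n$ is simply
connected, they can be chosen as a smooth global frame. The components of
the unit vector $(0,1)$ in the basis $\zeta_i/|\zeta_i|$ are
\begin{equation}\label{eq:h}
   h_i:=\bigl(1+\kappa^{-1}|\eta_i|^2\bigr)^{-1/2},
   \qquad\text{so that}\qquad \sum_i h_i^2=1 .
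\end{equation}

For distinct $i,j,k$, the Codazzi equations are
\begin{gather*}
  \langle\nabla_{e_k}e_i,e_j\rangle(\eta_i-\eta_j)
  =\langle\nabla_{e_i}e_k,e_j\rangle(\eta_k-\eta_j),\\
  \nabla^\perp_{e_j}\eta_i
  =\langle\nabla_{e_i}e_i,e_j\rangle(\eta_i-\eta_j).
\end{gather*}
The first gives $\langle\nabla_{e_k}e_i,e_j\rangle=0$, because the
$\zeta_i$ are linearly independent. The inner product of the second with
$\eta_i$ gives $\langle\nabla_{e_i}e_i,e_j\rangle=-e_j(h_i)/h_i$. If we
set $X_i=h_ie_i$ and $\beta_{ij}=e_i(h_j)$ for $i\neq j$, it follows that
$\nabla_{X_j}e_i=\beta_{ij}e_j$, and hence $[X_i,X_j]=0$.

The fields $X_i$ are orthonormal for $d\sigma^2$, which is complete since
$d\sigma^2\ge ds^2$. Their flows therefore define a local isometry
\[
   F\colon\R^n\longrightarrow (H^n,d\sigma^2),
\]
which is a covering map and thus an isometry. Writing
$\partial_i=\partial/\partial u_i$, and regarding $F$ and $e_i$ as maps
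into $L^{n+1}$, we have, for $i\ne j$,
\begin{equation}\label{eq:net}
\begin{gathered}
  \partial_iF=h_ie_i,\qquad
  \partial_je_i=\beta_{ij}e_j,\qquad
  \partial_ie_i=h_iF-\sum_{k\ne i}\beta_{ki}e_k,\\
  \partial_ih_j=\beta_{ij}h_i,\qquad
  \partial_ih_i=-\sum_{k\ne i}\beta_{ik}h_k .
\end{gathered}
\end{equation}
The last equation is obtained by differentiating $\sum h_k^2=1$. The
function $B$ of the Introduction is given by
\begin{equation}\label{eq:B}
   B^2=\sum_{i\ne j}\beta_{ij}^2 .
\end{equation}
The compatibility conditions of \eqref{eq:net} form the generalized
sine-Gordon equation (see \cite{A,T}).

\section{Nets with singular points}\label{sec:nets}
The system \eqref{eq:net} still makes sense where some of the $h_i$
vanish. From now on we fix $p>3n$ and set $a=1-n/p$.

\begin{definition}
 A {\it net\/} is a map $F\colon\R^n\to H^n$, together with an
 orthonormal frame $e_1,\dots,e_n$ along $F$ and functions
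 \[
    h_1,\dots,h_n\ge0,\qquad \sum_ih_i^2=1,
 \]
 all of class $W^{1,p}_{\rm loc}$, which satisfy \eqref{eq:net} almost
 everywhere for some $\beta_{ij}\in L^p_{\rm loc}$. We define $B$ by
 \eqref{eq:B}, and denote by $\N_\Lambda$ the set of nets for which the
 $L^p$ norm of $B$ on every unit ball is at most $\Lambda$. A net is {\it
 controlled\/} if it belongs to some $\N_\Lambda$. It is {\it
 collapsed\/} if its image lies in a geodesic.
\end{definition}

By Section~\ref{sec:local}, an immersion with controlled principal frame
gives a controlled net which is a diffeomorphism onto $H^n$.

\begin{remark}
 The passage from immersions to nets is of the same kind as the passage
 from flat surfaces in $H^3$ to flat fronts in \cite{KUY}. There too only
 the metric $ds^2+\mathit{III}$ is required to be definite, and a front
 may collapse to a geodesic.
\end{remark}

By Morrey's inequality, $e_i$ and $h_i$ are locally H\"older continuous
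with exponent $a$, so $F$ is locally of class $C^{1,a}$. Since
$|dF(v)|^2=\sum h_i^2v_i^2$, we have
\begin{equation}\label{eq:lip}
   d\bigl(F(u),F(v)\bigr)\le\max_i|u_i-v_i|\le|u-v| .
\end{equation}
The rank of $dF$ is the number of non-zero $h_i$. Thus, for a collapsed
net, $(h_1,\dots,h_n)$ is one of the vectors $E_i$ at each point, and is
constant by continuity. Consequently
\begin{equation}\label{eq:collapsed}
   F(u)=\gamma(u_i)
\end{equation}
for some $i$ and some unit speed geodesic $\gamma$.

The set $\N_\Lambda$ is invariant under translations of $\R^n$ and
isometries of $H^n$, and has the following compactness property.

\begin{lemma}\label{lem:compact}
 Let $F_k\in\N_\Lambda$ be nets such that the sequence $F_k(0)$ is
 bounded. Then a subsequence converges to a net in $\N_\Lambda$, locally
 uniformly together with the frames and the functions $h_i$. In
 particular, the maps converge locally in $C^1$. The same holds if $F_k$
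 is defined, and satisfies the bound, only on the ball of radius $k$
 about $0$.
\end{lemma}
\begin{proof}
 By \eqref{eq:lip}, the maps and hence the frames are locally uniformly
 bounded. By \eqref{eq:net}, the maps, the frames and the $h_i$ are then
 locally bounded in $W^{1,p}$. So along a subsequence they converge
 locally uniformly, and the $\beta_{ij}$ converge weakly in
 $L^p_{\rm loc}$. The equations \eqref{eq:net} are affine in the
 $\beta_{ij}$, so they pass to the limit. The $L^p$ bound is preserved by
 weak convergence.
\end{proof}

We now prove a maximum principle. It is trivial at points where $F$ has
rank $n$, so its content lies at the singular points.

\begin{proposition}\label{prop:max}
 Let $F$ be a net and $\ell\in L^{n+1}$. Then
 $\varphi=\langle F,\ell\rangle$ has no local maximum at which it is
 positive.
\end{proposition}
\begin{proof}
 Set $q_i=\langle e_i,\ell\rangle$. By \eqref{eq:net}, we have
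 $\varphi\in W^{2,p}_{\rm loc}$ and
 \begin{equation}\label{eq:hess}
   \partial_i\varphi=h_iq_i,\qquad
   \partial_i^2\varphi=h_i^2\varphi-\sum_{j\ne i}S_{ij},\qquad
   S_{ij}:=\beta_{ij}h_jq_i+\beta_{ji}h_iq_j .
 \end{equation}
 Note that $S_{ij}=S_{ji}$.

 Suppose that $\varphi$ has a local maximum at $0$ and that
 $\varphi(0)>0$. Divide the indices into
 \[
    I=\{i\,;\,q_i(0)=0\},\qquad J=\{j\,;\,q_j(0)\ne0\}.
 \]
 Since $0$ is a critical point, $h_j(0)=0$ for $j\in J$. Hence
 $\sum_{i\in I}h_i(0)^2=1$, and the number $m$ of elements of $I$ is
 positive. Write $u=(x,y)\in\R^I\times\R^J$. In the difference of the two
 partial Laplacians, the terms $S_{ij}$ with one index in $I$ and the
 other in $J$ cancel:
 \[
   \Delta_x\varphi-\Delta_y\varphi
   =\Bigl(\sum_{i\in I}h_i^2-\sum_{j\in J}h_j^2\Bigr)\varphi
    -\sum_{\substack{i,j\in I\\ i\ne j}}S_{ij}
    +\sum_{\substack{i,j\in J\\ i\ne j}}S_{ij}.
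 \]
 Each term of the remaining $S_{ij}$ contains a factor $q_i$ with
 $i\in I$ or a factor $h_j$ with $j\in J$, and these are $O(|u|^a)$. So
 the function $\psi=\varphi(0)-\varphi$ satisfies, near $0$,
 \begin{equation}\label{eq:ultra}
   \psi\ge0,\qquad
   \Delta_x\psi\le\Delta_y\psi-\tfrac12\varphi(0)+C|u|^aB .
 \end{equation}
 Here and below, $C$ denotes constants independent of $u$ and of the
 small parameter $s$ introduced next.

 We now use the sign of the $h_j$. For $j\in J$, the function $q_j$ has a
 constant sign $\epsilon_j$ near $0$, and there
 $\epsilon_j\partial_j\psi=-h_j|q_j|\le0$. For small $s>0$, let
 \[
    Y_s=\{y\,;\,0\le\epsilon_jy_j\le s\text{ for all }j\in J\}.
 \]
 Then $0\le\psi(0,y)\le\psi(0,0)=0$ for $y\in Y_s$. Thus $\psi$ and its
 gradient vanish on $\{0\}\times Y_s$, and
 \begin{equation}\label{eq:small}
    0\le\psi(x,y)\le C|x|^{1+a}\qquad(|x|\le s,\ y\in Y_s).
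 \end{equation}
 Take a smooth function $\chi\ge0$ of integral $1$ supported in $Y_1$,
 and set $\chi_s(y)=s^{m-n}\chi(y/s)$ and
 \[
   \bar\psi(x)=\int\psi(x,y)\chi_s(y)\,dy,\qquad
   \bar B(x)=\int B(x,y)\chi_s(y)\,dy .
 \]
 (If $J$ is empty, let $\bar\psi=\psi$ and $\bar B=B$.) We work on the
 ball $D=\{|x|<r\}$ of radius $r=s^2$. There $\bar\psi\ge0$,
 $\bar\psi(0)=0$, and $\|\bar B\|_{L^p(D)}\le Cs^{-(n-m)/p}$ by H\"older's
 inequality. Multiply \eqref{eq:ultra} by $\chi_s$ and integrate by parts
 in $y$. By \eqref{eq:small}, we have
 $|\int\psi\,\Delta\chi_s\,dy|\le Cs^{-2}r^{1+a}=Cs^{2a}$, and so
 \[
   \Delta\bar\psi\le-\tfrac12\varphi(0)+Cs^{2a}+Cs^a\bar B
   \qquad\text{on }D .
 \]
 Let $G\ge0$ be the Green function of $D$ with pole at $0$. It satisfies
 $\int_DG=r^2/(2m)$ and $\|G\|_{L^{p/(p-1)}}\le Cr^{2-m/p}$. As
 $\bar\psi\in W^{2,p}(D)$, the integral $\int_DG\,\Delta\bar\psi$ equals
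 the mean of $\bar\psi$ over $\partial D$ minus $\bar\psi(0)$, which is
 non-negative. Dividing by $r^2$, we obtain
 \[
   0\le-\frac{\varphi(0)}{4m}+Cs^{2a}+Cs^{a-(n+m)/p}.
 \]
 Since $a-(n+m)/p\ge1-3n/p>0$, this fails for small $s$.
\end{proof}

For $A\subset H^n$, we denote by $\partial_\infty A$ the set of its
accumulation points in the ideal boundary, and call
$\partial_\infty F(\R^n)$ the {\it limit set\/} of the net $F$. The
following is the proposition stated in the Introduction.

\begin{corollary}\label{cor:hull}
 The image of a controlled net lies in the convex hull of its limit set.
\end{corollary}
\begin{proof}
 Suppose that $F(u)$ is not in the convex hull. In the Klein model, there
 is an affine function which is positive at $F(u)$ and negative on the
 limit set. It has the same sign as $\langle\,\cdot\,,\ell\rangle$ for
 some $\ell\in L^{n+1}$, and the part of $F(\R^n)$ where it is
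 non-negative is bounded in $H^n$. Hence $\varphi=\langle F,\ell\rangle$
 satisfies $0<\sup\varphi<\infty$.

 Choose $u^k$ with $\varphi(u^k)\to\sup\varphi$, and isometries $A_k$
 which carry the Lorentz frame $(F,e_1,\dots,e_n)(u^k)$ to a fixed one.
 Since
 $\sum_i\langle e_i,\ell\rangle^2=\varphi^2+\langle\ell,\ell\rangle$, the
 vectors $A_k\ell$ are bounded. Along a subsequence, they converge to a
 vector $\ell_\infty$, and the nets $A_kF(u^k+\cdot)$ converge to a net
 $F_\infty$, by Lemma~\ref{lem:compact}. Then
 $\langle F_\infty,\ell_\infty\rangle$ attains the positive maximum
 $\sup\varphi$ at $0$, contrary to Proposition~\ref{prop:max}.
\end{proof}

\section{Limit sets of controlled nets}\label{sec:limit}
The aim of this section is the following assertion. It contains the
theorem in the Introduction, because the net of an immersion is onto
$H^n$.

\begin{theorem}\label{thm:main}
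 Every controlled net is collapsed.
\end{theorem}

We need three lemmas. The first treats finite limit sets.

\begin{lemma}\label{lem:finite}
 A controlled net with finite limit set is collapsed.
\end{lemma}
\begin{proof}
 Let $\xi$ be a point of the limit set. Take upper half-space coordinates
 $(x,y)\in\R^{n-1}\times(0,\infty)$ with $\xi=\infty$, and set
 $b_\xi=\log y\circ F$. By Corollary~\ref{cor:hull}, the image of $F$
 lies in a cylinder $\{|x|\le C\}$. Since it accumulates at $\xi$, the
 function $b_\xi$ is unbounded above.

 We claim that, if $t$ is large, then at each point of $\{b_\xi>t\}$ the
 gradient of $b_\xi$ is within distance $1/2$ of one of the vectors
 $\pm E_i$. Indeed, suppose that $b_\xi(u^k)\to\infty$, and compose
 $F(u^k+\cdot)$ with the dilation by $e^{-b_\xi(u^k)}$. By
 Lemma~\ref{lem:compact}, a subsequence converges in $C^1$ to a net with
 image in the geodesic $\{x=0\}$. By \eqref{eq:collapsed}, the gradients
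 of $b_\xi$ at $u^k$ converge along this subsequence to some $\pm E_i$.
 This proves the claim.

 Let $U_\xi$ be a component of $\{b_\xi>t\}$, and take $u_\xi\in U_\xi$.
 By continuity, the gradient of $b_\xi$ on $U_\xi$ is within $1/2$ of a
 single vector $v_\xi\in\{\pm E_1,\dots,\pm E_n\}$. Thus $b_\xi$
 increases in every direction $w$ with $w\cdot v_\xi>|w|/2$, so a ray
 from $u_\xi$ in such a direction never leaves $U_\xi$. Therefore
 \[
    U_\xi\supset u_\xi+\{w\,;\,w\cdot v_\xi>|w|/2\}.
 \]
 For large $t$, the horoballs used for distinct limit points $\xi,\xi'$
 are disjoint, and then so are $U_\xi$ and $U_{\xi'}$. If
 $v_\xi\cdot v_{\xi'}\ge0$, both of the above cones contain
 $\lambda(v_\xi+v_{\xi'})$ for large $\lambda$, which is impossible. Hence
 $v_{\xi'}=-v_\xi$ whenever $\xi\ne\xi'$. So there are at most two limit
 points, and Corollary~\ref{cor:hull} gives the assertion.
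\end{proof}

Next we single out the points at which a net is far from being collapsed.
We shall use the local-to-global principle and the stability of
quasi-geodesics \cite[Chapter~3]{CDP} in the following form: {\it there
are constants $T\ge4$ and $D_0$ such that every $1$-Lipschitz curve
$\gamma$ in $H^n$, defined on an interval and satisfying
\begin{equation}\label{eq:quasi}
   d\bigl(\gamma(s),\gamma(t)\bigr)\ge|s-t|-2\qquad(|s-t|\le T),
\end{equation}
has endpoints in $H^n\cup\partial_\infty H^n$, and lies within distance
$D_0$ of the geodesic joining them.} For a net $F$, we set
\[
   \tau_i(u)=2T-d\bigl(F(u-TE_i),F(u+TE_i)\bigr),\qquad
   \tau=\min_i\tau_i .
\]
These are non-negative continuous functions, and $\tau$ vanishes
identically when $F$ is collapsed.

\begin{lemma}\label{lem:thick}
 If a controlled net $F$ is not collapsed, then
 $\partial_\infty F(\{\tau\ge2\})$ is infinite.
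\end{lemma}
\begin{proof}
 First, $\tau_i(u)\le2$ and $\tau_j(u)\le2$ cannot both hold for
 $i\ne j$. Otherwise the points $F(u\pm TE_i)$ and $F(u\pm TE_j)$ would
 form a quadrilateral with diagonals of length at least $2T-2$ and, by
 \eqref{eq:lip}, with sides of length at most $T$. In $H^n$, the sum of
 the squares of the diagonals does not exceed the sum of the squares of
 the sides. This would give $2(2T-2)^2\le4T^2$, which is false for
 $T\ge4$.

 Set $Z=\{\tau\ge2\}$ and let $u\notin Z$, say $\tau_i(u)<2$. Consider
 the maximal open segment through $u$, parallel to $E_i$, on which
 $\tau_i<2$. At a finite endpoint we have $\tau_i=2$, so this endpoint
 belongs to $Z$ by the first paragraph. By the triangle inequality, the
 restriction of $F$ to the segment satisfies \eqref{eq:quasi}. If the
 segment contains a ray, the image of that ray has an ideal endpoint.
 This point depends only on the direction $\pm E_i$ of the ray, because
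 the images of rays with the same direction stay at bounded distance by
 \eqref{eq:lip}. Let $\Xi$ be the set of the at most $2n$ ideal points
 obtained in this way.

 We have shown that each point of $F(\R^n)$ is within $D_0$ of a
 geodesic whose endpoints lie in $F(Z)\cup\Xi$. If points on a sequence
 of chords of the Klein ball converge to an ideal point, then that point
 is a limit of endpoints of these chords. Hence the limit set of $F$ is
 contained in $\partial_\infty F(Z)\cup\Xi$. The assertion now follows
 from Lemma~\ref{lem:finite}.
\end{proof}

\begin{lemma}\label{lem:ascent}
 Let $F$ be a controlled net, and set $W=\{\tau\ge1\}$. For each $D>0$
 there is $R>0$ with the following property. If $u\in W$, and if
 $\Gamma\subset H^n$ is a point or a complete geodesic, then there exists
 $v\in W$ such that
 \[
    |v-u|\le R,\qquad
    d\bigl(F(v),\Gamma\bigr)\ge d\bigl(F(u),\Gamma\bigr)+D .
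 \]
\end{lemma}
\begin{proof}
 Suppose that the property fails for $R=k$ at $(u^k,\Gamma_k)$, for every
 positive integer $k$. After translations and isometries, we obtain nets
 $F_k$ in a fixed $\N_\Lambda$ for which $u^k=0$ and $F_k(0)$ is a fixed
 point $o$. We may assume that they converge to a net $F_\infty$. It
 satisfies $\tau(0)\ge1$, so it is not collapsed.

 We can write
 \[
   \frac{\cosh^2d(x,\Gamma_k)}{\cosh^2d(o,\Gamma_k)}
   =\langle x,\ell_k\rangle\langle x,\ell_k'\rangle,\qquad
   \langle o,\ell_k\rangle=\langle o,\ell_k'\rangle=-1 .
 \]
 Here $\ell_k=\ell_k'$ is a multiple of $\Gamma_k$ if $\Gamma_k$ is a
 point, and $\ell_k,\ell_k'$ are null vectors representing its endpoints
 if it is a geodesic. These normalized causal vectors lie in a compact
 set, so we may assume that they converge to non-zero causal vectors
 $\ell,\ell'$.

 Let $v$ be a point at which $\tau\ge2$ for $F_\infty$. For large $k$, we
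 have $|v|\le k$, and $\tau(v)\ge1$ for $F_k$. Hence
 $d(F_k(v),\Gamma_k)<d(o,\Gamma_k)+D$. In the limit, $F_\infty(v)$
 belongs to
 \[
   \{x\in H^n\,;\,\langle x,\ell\rangle\langle x,\ell'\rangle\le e^{2D}\}.
 \]
 This set can accumulate only at ideal points represented by $\ell$ or
 $\ell'$. This contradicts Lemma~\ref{lem:thick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Suppose that $F$ is not collapsed. Then $W=\{\tau\ge1\}$ is not empty,
 by Lemma~\ref{lem:thick}. We shall construct a binary tree in $W$ which
 grows too fast to lie in $\R^n$.

 We use the Poincar\'e ball with centre $o$ and Euclidean norm
 $\|\cdot\|$, and set $\rho(u)=d(o,F(u))$. At distance $\rho$ from $o$, a
 unit tangent vector has Euclidean length
 $1/(1+\cosh\rho)\le2e^{-\rho}$. So \eqref{eq:lip} implies
 \begin{equation}\label{eq:euclid}
    \|F(u)-F(v)\|\le2e^{|u-v|-\rho(u)} .
 \end{equation}

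 By Lemma~\ref{lem:ascent} with $\Gamma=o$ and $D=1$, there are $R_1>0$
 and a map $P\colon W\to W$ such that
 \[
    |P(u)-u|\le R_1,\qquad \rho\bigl(P(u)\bigr)\ge\rho(u)+1 .
 \]
 By \eqref{eq:euclid}, the points $F(P^k(u))$ converge to a point
 $\omega(u)$ of the unit sphere as $k\to\infty$. We have
 $\omega(P(u))=\omega(u)$ and
 \begin{equation}\label{eq:omega1}
    \|\omega(u)-F(u)\|\le C_1e^{-\rho(u)},\qquad C_1:=4e^{R_1}.
 \end{equation}
 Combining \eqref{eq:euclid} and \eqref{eq:omega1}, we get
 \begin{equation}\label{eq:omega2}
    \|\omega(u)-\omega(v)\|\le C_2e^{|u-v|-\rho(u)}\quad(u,v\in W),
    \qquad C_2:=2C_1+2 .
 \end{equation}

 Next, define $D$ by $\sinh D=2(C_1+1)$, and let $\Gamma_u$ be the
 diameter ending at $\omega(u)$. By Lemma~\ref{lem:ascent}, there are
 $R\ge R_1$ and a map $S\colon W\to W$ such that
 \[
    |S(u)-u|\le R,\qquad d\bigl(F(S(u)),\Gamma_u\bigr)\ge D .
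 \]
 The Euclidean distance from a point $x$ to the diameter $\Gamma_u$ is
 \[
   \frac{\sinh d(x,\Gamma_u)}{1+\cosh d(o,x)}
   \ge\frac12e^{-d(o,x)}\sinh d(x,\Gamma_u).
 \]
 Hence $\|F(S(u))-\omega(u)\|\ge(C_1+1)e^{-\rho(S(u))}$, and
 \eqref{eq:omega1} yields
 \begin{equation}\label{eq:split}
    \|\omega(S(u))-\omega(u)\|\ge e^{-\rho(S(u))}\ge e^{-R-\rho(u)} .
 \end{equation}

 Fix an integer $M\ge R+1$ so large that
 \begin{equation}\label{eq:M}
    C_2\bigl(4e^{2R}+e^{R+1}\bigr)e^{-M}<e^{-R},
 \end{equation}
 and call $P^M(u)$ and $P^M(S(u))$ the two {\it children\/} of $u\in W$.
 Each child $v$ of $u$ satisfies
 \begin{gather*}
   |v-u|\le(M+1)R,\qquad \rho(v)\ge\rho(u)+M-R\ge\rho(u)+1,\\
   \|\omega(v)-\omega(u)\|\le C_2e^{R-\rho(u)} .
 \end{gather*}
 Summing a geometric series, we see that if $w$ is $v$ or a descendant of
 $v$, then
 \begin{equation}\label{eq:desc}
   \|\omega(w)-\omega(v)\|\le2C_2e^{R-\rho(v)}
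   \le2C_2e^{2R-M-\rho(u)} .
 \end{equation}
 Let $w,w'$ be such points for the two different children $v,v'$ of $u$.
 If $|w-w'|\le1$, then \eqref{eq:split}, \eqref{eq:desc} and
 \eqref{eq:omega2} give
 \[
   e^{-R-\rho(u)}\le\|\omega(v)-\omega(v')\|
   \le4C_2e^{2R-M-\rho(u)}+C_2e^{1+R-M-\rho(u)},
 \]
 contrary to \eqref{eq:M}.

 Consequently, the $k$-th generation of descendants of a point of $W$
 consists of $2^k$ points whose mutual distances exceed $1$. They lie in
 a ball of radius $k(M+1)R$ in $\R^n$, which is impossible for large $k$.
\end{proof}

\section{Examples and a local version}\label{sec:example}
\begin{example}[collapsed nets]
 Let $\gamma$ be a unit speed geodesic. Set $F(u)=\gamma(u_1)$,
 $e_1=\gamma'(u_1)$ and $(h_1,\dots,h_n)=E_1$, and let $e_2,\dots,e_n$ be
 constant orthonormal vectors perpendicular to the plane of $\gamma$.
 This is a net with $B=0$. So the class in Theorem~\ref{thm:main} is not
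 empty.
\end{example}

\begin{example}[the pseudosphere]
 Take positive numbers $c_2,\dots,c_n$ with $\sum c_j^2=1$. In the upper
 half-space, the map $F(u)=(c_2u_2,\dots,c_nu_n,\cosh u_1)$ solves
 \eqref{eq:net} on $\R^n$ with
 \[
   h_1=\tanh u_1,\qquad h_j=\frac{c_j}{\cosh u_1},\qquad
   \beta_{1j}=-\frac{c_j}{\cosh u_1}\qquad(j\ge2),
 \]
 the other $\beta_{ij}$ being zero. Here $B=1/\cosh u_1\le1$, but $h_1$
 changes sign. Thus the condition $h_i\ge0$ cannot be dropped from
 Theorem~\ref{thm:main}. The half-space $u_1>0$ corresponds to the
 classical immersion of a horoball into $\R^{2n-1}$. By \eqref{eq:h}, its
 second fundamental form grows exponentially, although $B$ is bounded.
\end{example}

Finally, we give a consequence which does not involve completeness.

\begin{corollary}
 For all $\Lambda,K>0$, there is $R=R(n,p,\kappa,\Lambda,K)$ with the
 following property. Let an $n$-manifold of constant curvature $-1$ be
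 isometrically immersed in $Q^{2n-1}$. Suppose that its principal
 coordinates are defined on the ball $|u|<R$, and that the $L^p$ norm of
 $B$ on each unit ball contained in it is at most $\Lambda$. Then, at
 $u=0$, one of the vectors $\eta_i$ has length less than $1/K$, and all
 the others have length greater than $K$.
\end{corollary}
\begin{proof}
 Otherwise there are counterexamples with $R\to\infty$. Their developing
 maps satisfy \eqref{eq:net}, and after composition with isometries they
 subconverge to a controlled net, by Lemma~\ref{lem:compact}. This net is
 collapsed by Theorem~\ref{thm:main}. So $(h_1,\dots,h_n)(0)$ converges to
 one of the $E_i$ along the subsequence. By \eqref{eq:h}, the assertion
 then holds for all late terms of the subsequence, a contradiction.
\end{proof}

\begin{thebibliography}{DOV}
\bibitem[A]{A} Yu.~A. Aminov,
 {\it On the immersion of domains of $n$-dimensional Lobachevskii space in
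 $(2n-1)$-dimensional Euclidean space},
 Dokl. Akad. Nauk SSSR {\bf 236} (1977), 521--524.
\bibitem[C]{C} \'E. Cartan,
 {\it Sur les vari\'et\'es de courbure constante d'un espace euclidien ou
 non-euclidien},
 Bull. Soc. Math. France {\bf 47} (1919), 125--160; {\bf 48} (1920),
 132--208.
\bibitem[CDP]{CDP} M. Coornaert, T. Delzant and A. Papadopoulos,
 {\it G\'eom\'etrie et th\'eorie des groupes},
 Lecture Notes in Math. {\bf 1441}, Springer, 1990.
\bibitem[DOV]{DOV} M. Dajczer, C.-R. Onti and Th. Vlachos,
 {\it Isometric immersions with flat normal bundle between space forms},
 Arch. Math. {\bf 116} (2021), 577--583.
\bibitem[DT]{DT} M. Dajczer and R. Tojeiro,
 {\it Submanifold theory: beyond an introduction},
 Universitext, Springer, 2019.
\bibitem[G]{G} F. Guimar\~aes,
 {\it A proper real analytic isometric embedding of $\mathbb H^2$ into
 $\mathbb R^4$ and smooth isometric immersions of $\mathbb H^n$ into
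 $\mathbb R^{2n}$}, preprint, arXiv:2612.45043.
\bibitem[H]{H} D. Hilbert,
 {\it \"Uber Fl\"achen von constanter Gaussscher Kr\"ummung},
 Trans. Amer. Math. Soc. {\bf 2} (1901), 87--99.
\bibitem[KUY]{KUY} M. Kokubu, M. Umehara and K. Yamada,
 {\it Flat fronts in hyperbolic $3$-space},
 Pacific J. Math. {\bf 216} (2004), 149--175.
\bibitem[M]{M} J.~D. Moore,
 {\it Isometric immersions of space forms in space forms},
 Pacific J. Math. {\bf 40} (1972), 157--166.
\bibitem[N]{N} Y. Nikolayevsky,
 {\it Non-immersion theorem for a class of hyperbolic manifolds},
 Differential Geom. Appl. {\bf 9} (1998), 239--242.
\bibitem[P]{P} F. Pedit,
 {\it A non-immersion theorem for spaceforms},
 Comment. Math. Helv. {\bf 63} (1988), 672--674.
\bibitem[T]{T} C.-L. Terng,
 {\it A higher dimension generalization of the sine-Gordon equation and
 its soliton theory}, Ann. of Math. {\bf 111} (1980), 491--510.
\bibitem[X]{X} F. Xavier,
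 {\it A non-immersion theorem for hyperbolic manifolds},
 Comment. Math. Helv. {\bf 60} (1985), 280--283.
\end{thebibliography}
\end{document}
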